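# The fractional Calderón problem with unknown geometry and disjoint data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exterior Dirichlet-to-Neumann map of $(-\Delta_g)^s+Q$, with inputs in one open set and outputs in another, determines the order $s$, the metric $g$, the domain and the perturbation $Q$, up to isometry. The metric is any smooth metric that is Euclidean outside a compact set. It is known only on the two measurement sets, which may be arbitrarily small and far apart. On closed manifolds the corresponding statement is false in general, but it holds for a generic potential, and it holds whenever the exterior component containing the inputs is known and the domain is smooth.

## 1. Introduction

### Setting

Manifolds are smooth, connected, complete, without boundary, and of a fixed dimension $n\ge2$. A manifold is *Euclidean at infinity* if the complement of a compact set is isometric to the complement of a closed ball in $\mathbb R^n$. Write $L=-\Delta_g$ and $H^s=\operatorname{Dom}L^{s/2}$. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s$.

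A *configuration* $(M,g,s,\Omega,Q)$ consists of a Riemannian manifold, a non-integer $s>0$, a nonempty relatively compact open set $\Omega$, and a bounded sesquilinear form $Q$ on $\widetilde H^s(\Omega)$ such that
$$\operatorname{Re}Q(v,v)\ge-\theta\|L^{s/2}v\|^2-C\|v\|^2\qquad\text{for some }\theta<1 .$$
Examples of $Q$ are bounded complex potentials, the singular potentials $Z_0^{-s}$ of [RS, CMR], smooth differential operators of order less than $2s$, and all bounded operators on $L^2(\Omega)$.

The form $(L^{s/2}v,L^{s/2}w)+Q(v,w)$ defines an m-sectorial operator $A$ on $L^2(\Omega)$ with compact resolvent. As usual, we assume that $0$ is not an eigenvalue. We regard $G=A^{-1}1_\Omega$ as an operator on $L^2(M)$.

Let $\Omega_e=M\setminus\overline\Omega$. For $f\in C_c^\infty(\Omega_e)$, the problem
$$(L^s+Q)u=0\ \text{ in }\Omega,\qquad u-f\in\widetilde H^s(\Omega)$$
has the unique solution $u=f-GL^sf$. The Dirichlet-to-Neumann map $\Lambda f=L^su|_{\Omega_e}$ is therefore given by
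$$(\Lambda f,h)=(L^sf,h)-(GL^sf,L^sh),\qquad f,h\in C_c^\infty(\Omega_e).\tag{1}$$

Let $W_1,W_2$ be nonempty open sets. Two configurations *have the same data on* $(W_1,W_2)$ if $W_1\cup W_2$ is a common open subset of their exteriors, $g_1=g_2$ on this set, and
$$\Lambda_1f=\Lambda_2f\ \text{ on }W_2\qquad\text{for all }f\in C_c^\infty(W_1).$$

They are *equivalent* if $s_1=s_2=s$ and there is an isometry $\Phi:M_1\to M_2$, equal to the identity on $W_1\cup W_2$, such that $Uv=v\circ\Phi^{-1}$ satisfies
$$U\widetilde H^s(\Omega_1)=\widetilde H^s(\Omega_2),\qquad Q_1(v,w)=Q_2(Uv,Uw).$$
In particular $\Phi(\overline\Omega_1)=\overline\Omega_2$. Equivalent configurations have the same data.

### Previous results

*Known metric.* Ghosh, Salo and Uhlmann [GSU] recovered a bounded potential from arbitrary $W_1,W_2$, for the Euclidean metric and $0<s<1$. This was extended to known variable coefficients [GLX] and to singular potentials [RS]. Covi, Mönkkönen and Railo [CMR] treated all non-integer orders. They asked about differential perturbations, later settled in [CMRU], and about conductivity-type problems of higher order.

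*Unknown metric.* The main results are the following, all for $0<s<1$.

- A closed manifold is determined by source-to-solution data with $W_1=W_2$ [F, FGKU].
- Feizmohammadi, Krupchyk and Uhlmann [FKU] recover a closed manifold together with a smooth potential, from Cauchy data on a single open set. They announce a Euclidean version with exterior data.
- For exterior data on $\mathbb R^n$, the metric is recovered in [FGKRSU]. There $Q=0$, the domain is known and smooth, $\Omega_e$ is connected, and $g$ is known on all of $\Omega_e$.

Each of these proofs reduces to the wave equation with sources and receivers in the *same* set. Either the sets coincide, or they are joined through a region where the metric is known.

Without such a region one meets the disjoint data problem for the wave equation. It has been solved under controllability assumptions or lower bounds on eigenfunctions [LO, LNOY]. Ylinen [Y] recently showed that uniqueness can fail.

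### Results

**Theorem 1.** *Let two configurations be Euclidean at infinity. If they have the same data on some pair $(W_1,W_2)$, then they are equivalent.*

Thus the feature that distinguishes [GSU], that the two measurement sets are arbitrary, survives when the geometry outside them is unknown. No nontrapping, convexity or spectral condition is imposed. The domain is unknown and may be rough, and its exterior may be disconnected.

Theorem 1 contains the uniqueness theorem of [FGKRSU] and the potential recovery theorems of [GSU, CMR]. Indeed, an isometry that fixes an open set fixes every connected open set containing it on which $g_1=g_2$.

For other manifolds we prove the following.

**Theorem 2.** *Two configurations with $s_1=s_2$ and the same data on $(W_1,W_2)$ are equivalent in each of these cases.*

*(a) $W_1\cup W_2$ lies in a connected common open set on which $g_1=g_2$.*

*(b) $M_1,M_2$ are closed, $\Omega_1$ has smooth boundary, and $W_1$ lies in a component $E$ of $M_1\setminus\overline\Omega_1$ such that $E\cup W_2$ is a common open set on which $g_1=g_2$.*

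*(c) $M_1,M_2$ are closed, $Q_2$ is Hermitian, and $Q_1$ is multiplication by a function $q$ in a residual subset of $C^\infty(M_1;\mathbb R)$ that depends only on $(M_1,g_1,\Omega_1)$.*

**Theorem 3.** *For $n\ge3$ and every non-integer $s>0$, there are two configurations on the $n$-torus with smooth domains, $Q_1=Q_2=0$, non-isometric metrics, and the same data on a pair $(W_1,W_2)$.*

So Theorem 1 does not extend to all closed manifolds.

### Method

A moment problem in two variables separates the two terms of (1). The first term gives disjoint wave data. The second has no counterpart for the wave equation. It shows that the space of pairs of waves that agree at the receivers is invariant under multiplication by $1_\Omega$, and hence by functions of many distance functions. Heat kernel asymptotics then carry the agreement from the receivers through the unknown region to infinity.

Testing the data on $L^mf$ and using moments comes from [F, FGKU]. In [FKU] a one-variable argument of this kind is applied twice. Identifying points by the values of solutions is the idea of the Poisson embedding [LLS]. The main new arguments are Proposition 8 and Section 5.

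## 2. Tools

The letters $a,b$ denote bounded Borel functions. We use four known results.

**(T1) Finite speed and Tataru's theorem** [T, KKL]. Let $X$ be open, $t>0$ and $u\in L^2(M)$. Then $1_X\cos(\tau\sqrt L)u=0$ for all $|\tau|<t$ if and only if $u=0$ on $\{\operatorname{dist}(\cdot,X)<t\}$.

**(T2) Boundary control** ([BK, HLOS]; see [SS, Theorem 1.1]). Let $S$ be a nonempty common open subset of $M_1,M_2$. If $a(L_1)f=a(L_2)f$ on $S$ for all $a$ and all $f\in C_c^\infty(S)$, there is an isometry $M_1\to M_2$ equal to the identity on $S$. By Duhamel's formula, the hypothesis gives the equality of wave source-to-solution maps required in [SS].

**(T3) Varadhan's formula** [H, Chapter 5]. The heat kernel satisfies $-4\tau\log p_\tau(y,z)\to\operatorname{dist}(y,z)^2$ as $\tau\to0$, uniformly on compact sets.

**(T4) Scattering theory** [SZ, SW]. Let $M$ be Euclidean at infinity. The spectrum of $L$ is purely absolutely continuous. The resolvent $\mathsf R(k)=(L-k^2)^{-1}$ continues holomorphically from $\operatorname{Im}k>0$ across $(0,\infty)$ as a map $L^2_{\rm comp}\to H^2_{\rm loc}$.

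Let $\chi_0\in C_c^\infty(M)$ equal $1$ near the complement of the end. For compactly supported $u,v$,
$$(a(L)u,v)=\int_0^\infty a(k^2)(e(k)u,v)\,dk,\qquad e(k)u=\frac{k^{n-1}}{(2\pi)^n}\int_{S^{n-1}}(u,\Psi_{k,\omega})\Psi_{k,\omega}\,d\omega,$$
where $\Psi_{k,\omega}=(1-\chi_0)e^{ikx\cdot\omega}+\mathsf R(k)[L,\chi_0]e^{ikx\cdot\omega}$.

**Lemma 4.** *(i) Let $Y$ be a connected common open subset of $M_1,M_2$ on which $g_1=g_2$, and let $u_j\in L^2(M_j)$. If $a(L_1)u_1=a(L_2)u_2$ for all $a$ on a fixed nonempty open subset of $Y$, then the same holds on $Y$.*

*(ii) Let $S\subset M$ be nonempty and open. The span of the functions $a(L)f$, with $a\in C_c(\mathbb R)$ and $f\in C_c^\infty(S)$, is dense in $L^2(M)$ and in $C^\infty(M)$.*

*Proof.* (i) The function $e^{-y\sqrt{L_1}}u_1-e^{-y\sqrt{L_2}}u_2$ is harmonic on $Y\times(0,\infty)$ and vanishes on an open subset. It vanishes identically by elliptic unique continuation. Uniqueness of the Laplace transform gives the claim.

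(ii) Suppose $u\in L^2$ is orthogonal to the span. Then $a(L)u=0$ on $S$ for all $a$, so $u=0$ by (i) with $u_2=0$. A compactly supported distribution can be written as $(1+L)^Nu$ with $u\in L^2$. If it annihilates the span, then so does $u$. This gives density in $C^\infty$. ∎

## 3. Separating the two terms

Take two configurations with the same data. Choose small balls $S\Subset W_1$ and $R\Subset W_2$ with disjoint closures.

From now on $M=M_1\sqcup M_2$, $\Omega=\Omega_1\sqcup\Omega_2$, $L=L_1\oplus L_2$ and $G=G_1\oplus G_2$. A function on $M$ is a pair $u=(u_1,u_2)$. Put
$$[u,v]=(u_1,v_1)_{L^2(M_1)}-(u_2,v_2)_{L^2(M_2)}.$$
For $f$ supported in a common set, $\hat f$ denotes the pair with both components equal to $f$.

**Proposition 5.** *In the setting of Theorem 1, $s_1=s_2$. Whenever $s_1=s_2$,*
$$[a(L)\hat f,\hat h]=0,\tag{2}$$
$$[Ga(L)\hat f,b(L)\hat h]=0\tag{3}$$
*for all $a,b$ and all $f\in C_c^\infty(S)$, $h\in C_c^\infty(R)$.*

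*Proof.* First work with one configuration and drop the index. Let $X$ be a set at distance at least $\delta>0$ from $\operatorname{supp}f$. Finite speed and the formula
$$(L+\sigma)^{-1}=\sigma^{-1/2}\int_0^\infty e^{-t\sqrt\sigma}\cos(t\sqrt L)\,dt$$
give
$$\|1_X(L+\sigma)^{-1}f\|\le\sigma^{-1}e^{-\delta\sqrt\sigma}\|f\|,\qquad\sigma>0.\tag{4}$$

For $0<\alpha<1$ and integers $k\ge0$,
$$L^{\alpha+k}f=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\sigma^{\alpha-1}(L+\sigma)^{-1}L^{k+1}f\,d\sigma .$$
Since $L$ is local, $1_X(L+\sigma)^{-1}L^{k+1}f=(-\sigma)^{k+1}1_X(L+\sigma)^{-1}f$. With $\kappa=-\pi^{-1}\sin\pi s\ne0$, we obtain
$$1_XL^{s+m}f=\kappa\int_0^\infty(-\sigma)^m\sigma^s\,1_X(L+\sigma)^{-1}f\,d\sigma,\qquad m=0,1,\dots$$
The same holds for $h$.

Insert this in (1) and use $G=1_\Omega G1_\Omega$. The result is
$$(\Lambda L^mf,L^lh)=(-1)^{m+l}\iint\sigma^m\tau^l\,d\nu ,$$
where $\nu$ is the following measure on $(0,\infty)^2$:
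$$d\nu=\kappa\sigma^s\big((L+\sigma)^{-1}f,h\big)\,\delta_\sigma(d\tau)\,d\sigma-\kappa^2\sigma^s\tau^s\big(G(L+\sigma)^{-1}f,(L+\tau)^{-1}h\big)\,d\sigma\,d\tau .$$
By (4), $\iint e^{\varepsilon(\sqrt\sigma+\sqrt\tau)}d|\nu|<\infty$ for small $\varepsilon>0$.

The functions $L^mf$ and $L^lh$ are the same for both configurations. Hence all moments of $\nu_1-\nu_2$ vanish. The function
$$(x,y)\mapsto\iint\cos(x\sqrt\sigma)\cos(y\sqrt\tau)\,d(\nu_1-\nu_2)$$
is holomorphic near $\mathbb R^2$ and has zero Taylor series at the origin, so it is zero. Uniqueness of the cosine transform gives $\nu_1=\nu_2$.

The first term of $\nu$ is carried by the diagonal, and the second is absolutely continuous. They therefore agree separately. In particular,
$$\kappa_1\sigma^{s_1}r_1(\sigma)=\kappa_2\sigma^{s_2}r_2(\sigma),\qquad r_j(\sigma)=((L_j+\sigma)^{-1}f,h).$$

In the setting of Theorem 1, take $f,h\ge0$ nonzero. The heat kernels are positive and $O(t^{-n/2})$ [CS]. Thus $c\le r_j(\sigma)\le C\log(2/\sigma)$ for $\sigma\le1$, which forces $s_1=s_2$.

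When $s_1=s_2$, we have obtained (2) and (3) for $a(\lambda)=(\lambda+\sigma)^{-1}$ and $b(\lambda)=(\lambda+\tau)^{-1}$. These functions span a dense subspace of $C_0([0,\infty))$. Bounded pointwise limits give all $a,b$. ∎

**Lemma 6.** *Suppose $s_1=s_2$ and, for every choice of $S,R$, there is an isometry $\Phi:M_1\to M_2$ equal to the identity on $S$. Then the configurations are equivalent.*

*Proof.* For $f\in C_c^\infty(S)$ we have $Ua(L_1)f=a(L_2)f$. So (2) says $(a(L_1)f,h-U^{-1}h)=0$. By Lemma 4(ii), $h\circ\Phi=h$ for all $h\in C_c^\infty(R)$. Hence $\Phi$ is the identity on $R$.

Now (3) and Lemma 4(ii) give $G_2=UG_1U^{-1}$. Since $\ker G_j=L^2(M_j\setminus\Omega_j)$, it follows that $UL^2(\Omega_1)=L^2(\Omega_2)$ and $A_2=UA_1U^{-1}$. An m-sectorial operator determines its closed form, including the form domain. This gives the required statements about $\widetilde H^s(\Omega_j)$ and $Q_j$.

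Finally, isometries that agree on an open set coincide. Given two choices $(S,R)$ and $(S',R')$, shrink the balls so that $(S,R')$ is also allowed. The three isometries then coincide. So $\Phi$ is independent of the choice and fixes $W_1\cup W_2$. ∎

By (T2), it therefore suffices to prove
$$[a(L)\hat f,\hat f']=0\qquad\text{for all }a\text{ and all }f,f'\in C_c^\infty(S).\tag{5}$$

## 4. An invariant space of pairs

In this section $M_1,M_2$ are both closed or both Euclidean at infinity. In the second case we need a substitute for finite-dimensional eigenspaces.

**Lemma 7.** *Every compact subset of $M$ lies in a set $X=X_1\sqcup X_2$, with $X_j$ connected, open and relatively compact, for which there are finite-rank self-adjoint operators $\pi_\alpha=\pi_\alpha^1\oplus\pi_\alpha^2$ on $L^2(X)$ with these properties.*

*(i) A function in $\operatorname{ran}\pi_\alpha^j$ that vanishes on a nonempty open subset of $X_j$ is zero.*

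*(ii) For $u,v\in L^2(X)$, we have $[a(L)u,v]=0$ for all $a$ if and only if $[\pi_\alpha u,v]=0$ for all $\alpha$.*

*Proof.* In the closed case take $X=M$ and the eigenprojections.

In the Euclidean case we use the low-energy expansion of $e(k)$, in the manner of Vainberg [V]. Call a function of small $k>0$ with values in a Banach space *log-analytic* if it equals $F(k,k\log k)$, with $F$ holomorphic near $0\in\mathbb C^2$.

The monomials $k^p(k\log k)^q$ have distinct orders of magnitude as $k\to0$. Hence the Taylor coefficients of $F$ are determined by the function. Also, a nonzero scalar log-analytic function has no zeros for small $k$.

*The resolvent.* Work on one manifold. Take $\chi_0$ as in (T4). Take $\chi_1,\chi_2\in C_c^\infty$, each equal to $1$ near the support of the previous cutoff. Let $X_j$ contain $\operatorname{supp}\chi_2$ and the part of the given compact set in $M_j$.

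The free resolvent has the form $\mathsf R_0(k)=F_0(k)+k^{n-2}\log k\,F_1(k)$, with $F_0,F_1$ entire as maps $L^2_{\rm comp}\to H^2_{\rm loc}$. Here $F_1=0$ for odd $n$, and $F_1(0)$ has rank at most one. So $\mathsf R_0$ is log-analytic after cutting off, apart from a rank-one multiple of $\log k$ when $n=2$.

Fix $k_0=i\tau$ with $\tau$ large, and put
$$\mathsf P(k)=(1-\chi_0)\mathsf R_0(k)(1-\chi_1)+\chi_2\mathsf R(k_0)\chi_1 .$$
Then $(L-k^2)\mathsf P(k)=1+\mathsf K(k)$, where
$$\mathsf K(k)=-[L,\chi_0]\mathsf R_0(k)(1-\chi_1)+\big([L,\chi_2]+(k_0^2-k^2)\chi_2\big)\mathsf R(k_0)\chi_1 .$$
This operator is compact on $L^2(X_j)$, and $\|\mathsf K(k_0)\|<1$. By the analytic Fredholm theorem, $\mathsf R=\mathsf P(1+\mathsf K)^{-1}$ on $L^2(X_j)$ for $k$ outside a discrete subset of $(0,\infty)$.

Near $k=0$, write $\mathsf K=\mathsf K_1(k)+\mathsf F+\mathsf F'\log k$. Here $\mathsf F,\mathsf F'$ are constant operators of finite rank, and $\mathsf K_1$ is log-analytic with norm less than $1/2$. Then
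$$1+\mathsf K=(1+\mathsf N)(1+\mathsf K_1),$$
where $k\mathsf N$ is log-analytic and has range in a fixed finite-dimensional space. By Cramer's rule, there is a nonzero scalar log-analytic function $D$ such that $D(k)1_{X_j}\mathsf R(k)1_{X_j}$ is log-analytic. Taking a product, we use the same $D$ for both manifolds.

*The operators $\pi_\alpha$.* On $X_j$, the function $D(k)\Psi_{k,\omega}$ is log-analytic, uniformly in $\omega$. Each of its coefficients is a polynomial in $\omega$ with values in $L^2(X_j)$. Therefore
$$|D(k)|^2e(k)=\sum_{p,q\ge0}k^p(k\log k)^q\,\pi_{p,q}\qquad\text{on }L^2(X),$$
with coefficients of finite rank. They are self-adjoint because $e(k)$ is.

Since $(L-k^2)e(k)=0$, we have $L\pi_{p,q}=\pi_{p-2,q}$ in $X$, where coefficients with a negative index are zero. So each $w\in\operatorname{ran}\pi^j_{p,q}$ satisfies $L^Nw=0$ in $X_j$ for some $N$. If $w$ vanishes on an open set, apply unique continuation successively to $L^{N-1}w,\dots,w$, as in [CMR, Lemma 3.1]. This proves (i).

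Both conditions in (ii) are equivalent to the vanishing of the real-analytic function $k\mapsto[e(k)u,v]$ on $(0,\infty)$. ∎

Let $\mathcal V_R$ be the space of compactly supported $u\in L^2(M)$ such that
$$a(L_1)u_1=a(L_2)u_2\quad\text{on }R\quad\text{for all }a.$$
Define $\mathcal V_S$ in the same way. Let $\Gamma$ be the closure of $\mathcal V_R$, and let $\Pi$ be the orthogonal projection onto $\Gamma$.

Every $u\in\Gamma$ satisfies $u_1=u_2$ on $R$. By (2), $\hat f\in\mathcal V_R$ for every $f\in C_c^\infty(S)$.

**Proposition 8.** *We have $G\Gamma\subset\Gamma$. The projection $\Pi$ commutes with $1_\Omega$ and with every $a(L)$.*

*Proof.* We first show that
$$[u,v]=0\qquad\text{for }u\in\mathcal V_R,\ v\in\mathcal V_S.\tag{6}$$
Apply Lemma 7 to a compact set containing $S$, $R$ and both supports. Fix $\pi=\pi_\alpha$.

If $w\in\operatorname{ran}\pi^1$ is orthogonal to $\pi^1C_c^\infty(S)$, then $\pi^1w=0$ on $S$. So $\pi^1w=0$, and $w=0$ by self-adjointness. Since the rank is finite, $\pi^1C_c^\infty(S)=\operatorname{ran}\pi^1$.

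Choose $f\in C_c^\infty(S)$ with $\pi^1f=\pi^1u_1$. Since $u-\hat f\in\mathcal V_R$,
$$0=[\pi(u-\hat f),\hat h]=-(\pi^2(u_2-f),h)\qquad\text{for all }h\in C_c^\infty(R).$$
Thus $\pi^2(u_2-f)=0$, and so $\pi u=\pi\hat f$. Because $v\in\mathcal V_S$, we get $[\pi u,v]=[\pi\hat f,v]=0$. Lemma 7(ii) with $a=1$ gives (6).

For $h\in C_c^\infty(R)$, the function $G^*b(L)\hat h$ is supported in $\overline\Omega$, and by (3) it belongs to $\mathcal V_S$. So (6) gives $[Gu,b(L)\hat h]=0$ for $u\in\mathcal V_R$. Hence $G\mathcal V_R\subset\mathcal V_R$ and $G\Gamma\subset\Gamma$.

The resolvent $(G-z)^{-1}$ preserves $\Gamma$ for large $z$. Since $G$ is compact, its resolvent set is connected, so this holds on the whole resolvent set. As $\varepsilon\downarrow0$,
$$G(G+\varepsilon)^{-1}=(1+\varepsilon A)^{-1}1_\Omega\longrightarrow1_\Omega\quad\text{strongly},$$
where $A=A_1\oplus A_2$. Thus $1_\Omega$ preserves $\Gamma$.

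By finite speed, $\cos(t\sqrt L)$ preserves $\mathcal V_R$, and hence $\Gamma$. A bounded self-adjoint operator that preserves $\Gamma$ commutes with $\Pi$. The cosines generate all bounded Borel functions of $L$, which completes the proof. ∎

Call a continuous real function $\varphi$ on $M$ *basic* if $\Pi$ commutes with multiplication by $b(\varphi)$ for every $b$. Distances on $M$ are measured within each component.

Let $\mathcal D\subset\Gamma$ be the span of the functions $a(L)\hat f$, with $a\in C_c(\mathbb R)$ and $f\in C_c^\infty(S)$. It consists of smooth functions, and $L\mathcal D\subset\mathcal D$. By Lemma 4(ii), for either fixed $j$, finite jets of $v_j$ at finitely many points can be prescribed arbitrarily with $v\in\mathcal D$.

**Lemma 9.** *(i) If $X\subset M$ is open, meets both components, and $1_X$ commutes with $\Pi$, then $\operatorname{dist}(\cdot,X)$ is basic. In particular, $d=\operatorname{dist}(\cdot,\Omega)$ is basic.*

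*(ii) Every basic function satisfies $\varphi_1=\varphi_2$ on $R$.*

*Proof.* (i) The projection $\Pi$ preserves the common kernel of the operators $1_X\cos(\tau\sqrt L)$, $|\tau|<t$. By (T1), this kernel is $L^2(\{\operatorname{dist}(\cdot,X)\ge t\})$. So $\Pi$ commutes with the indicator functions of all these sets.

(ii) Given $y\in R$, take $v\in\mathcal D$ with $v_1(y)\neq0$. Both $v$ and $(\arctan\varphi)v$ lie in $\Gamma$, so each has equal components at $y$. ∎

## 5. Proof of Theorem 1

### Step 1: a basic function that links $R$ to the end

Choose $\rho$ so large that $d<\rho-3$ on $R$ and $\{d>\rho-2\}$ lies in the Euclidean ends. Put $F=\{d>\rho\}$. By Lemma 9, $\varphi=\operatorname{dist}(\cdot,F)$ is basic.

Fix $y_0\in R$ and let $T=\varphi_1(y_0)=\varphi_2(y_0)>3$. Let $\gamma:[0,T]\to M_1$ be a shortest unit-speed geodesic from $y_0$ to $\overline F$. Then $\varphi(\gamma(t))=T-t$. Choose $0<\varepsilon<1$ with $\gamma([0,\varepsilon])\subset R$, and set
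$$Z=\{\varphi>T-\varepsilon\},\qquad\psi=\operatorname{dist}(\cdot,Z),\qquad x_0=\gamma(T-1).$$
The set $Z$ is bounded and meets both components. By Lemma 9, $\psi$ is basic.

We claim that $\gamma(\varepsilon)$ is the only point of $\overline Z$ nearest to $x_0$. Since $\varphi$ is 1-Lipschitz, $\psi(x_0)\ge T-\varepsilon-1$, and $\gamma(\varepsilon)$ attains this bound.

Let $p$ be any nearest point. Follow a shortest path from $p$ to $x_0$, and continue along $\gamma$ to $\gamma(T)$. This path has length $T-\varepsilon\le\varphi(p)$. It is therefore minimizing and has no corner. Hence $p=\gamma(\varepsilon)$.

By compactness, there is a ball $X\subset M_1$ about $x_0$, of radius less than $1$, such that every $x\in X$ has a nearest point of $\overline Z$ lying in $R$. On $X$ we have $d>\rho-2$ and $\psi>0$.

### Step 2: matching points

We show that for each $x\in X$ there are $\iota(x)\in M_2$ and $c(x)>0$ such that
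$$v_1(x)=c(x)\,v_2(\iota(x))\qquad\text{for all continuous }v\in\Gamma.\tag{7}$$

Let $p\in R\cap\overline Z$ be nearest to $x$. Let $\sigma_1$ be a minimizing unit-speed geodesic in $M_1$ from $p$ to $x$, so that $\psi_1(\sigma_1(t))=t$. Let $\sigma_2$ be the geodesic of $M_2$ with the same initial point and velocity.

Choose $0<\delta<\psi(x)$ with $\sigma_1([0,\delta])\subset R$, and put
$$y=\sigma_1(\delta)=\sigma_2(\delta),\qquad\ell=\psi(x)-\delta,\qquad x_j=\sigma_j(\delta+\ell).$$
Thus $x_1=x$. By Lemma 9(ii), $\psi_j(p)=0$ and $\psi_j(y)=\delta$ for both $j$.

For $z\in M_j$ define
$$I_j(z)=\operatorname{dist}(y,z)^2-2\ell(\psi_j(z)-\delta)+\ell^2 .$$
Since $\psi_j$ is 1-Lipschitz, $I_j(z)\ge(\operatorname{dist}(y,z)-\ell)^2\ge0$.

If $I_j(z)=0$, then $\operatorname{dist}(y,z)=\ell$ and $\psi_j(z)=\delta+\ell$. The path that follows $\sigma_j$ from $p$ to $y$, and then a shortest path to $z$, has length $\psi_j(z)\le\operatorname{dist}(p,z)$. It is minimizing and has no corner, so $z=x_j$. Thus $I_j>0$ away from $x_j$. Also $I_1(x_1)=0$.

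For $\tau>0$ let
$$m_\tau=1_{\{\psi<\delta+\ell+1\}}\exp\frac{2\ell(\psi-\delta)-\ell^2}{4\tau}.$$
This is a bounded function of $\psi$ with compact support. For continuous $v\in\Gamma$, the smooth function $e^{-\tau L}(m_\tau v)$ lies in $\Gamma$. Its two components therefore agree at $y\in R$:
$$\int v_1\,d\mu^1_\tau=\int v_2\,d\mu^2_\tau,\qquad d\mu^j_\tau=p^j_\tau(y,z)\,m_\tau(z)\,dV_{g_j}(z).$$

By (T3), the density of $\mu_\tau^j$ equals $\exp\big(-(I_j+o(1))/4\tau\big)$, uniformly on $\{\psi_j<\delta+\ell+1\}$. Outside any neighbourhood of $x_j$, the mass of $\mu^j_\tau$ is thus exponentially small in $1/\tau$. Since $I_1(x_1)=0$, the total mass of $\mu^1_\tau$ is at least $c_\eta e^{-\eta/\tau}$ for every $\eta>0$ and small $\tau$.

Divide by the sum of the two total masses and let $\tau\to0$ along a subsequence. We obtain
$$\alpha_1v_1(x_1)=\alpha_2v_2(x_2),\qquad\alpha_j\ge0,\quad\alpha_1+\alpha_2=1,$$
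with $\alpha_j$ independent of $v$. Neither $\alpha_j$ vanishes, because either value $v_j(x_j)$ can be prescribed. This proves (7), with $\iota(x)=x_2$.

Applying (7) to $v$ and to $(\arctan d)v$ also gives $d(\iota(x))=d(x)$. So $\iota(X)$ is a bounded subset of the Euclidean end of $M_2$.

### Step 3: the map $\iota$ is a rigid motion

Suppose $x_k\to x$ in $X$ and $\iota(x_k)\to z\ne\iota(x)$. Choose $v,v'\in\mathcal D$ with
$$v_2(\iota(x))=1,\qquad v_2(z)=0,\qquad v_2'(z)=1.$$
By (7), $v_1(x_k)v_2'(\iota(x_k))=v_1'(x_k)v_2(\iota(x_k))$. In the limit $v_1(x)=0$, which contradicts $v_1(x)=c(x)$. Since $\iota(X)$ is relatively compact, $\iota$ is continuous.

Choose $v^0,\dots,v^n\in\mathcal D$ such that $v_2^0(\iota(x_0))\ne0$ and the quotients $v^i_2/v^0_2$, $1\le i\le n$, are coordinates near $\iota(x_0)$. Near $x_0$ we have
$$(v^i_2/v^0_2)\circ\iota=v^i_1/v^0_1,\qquad c=v_1^0/(v_2^0\circ\iota).$$
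After shrinking $X$, both $\iota$ and $c$ are therefore smooth.

Apply (7) to $v\in\mathcal D$ and to $Lv$. By Lemma 4(ii),
$$L_1(c\cdot w\circ\iota)=c\cdot(L_2w)\circ\iota\quad\text{on }X,\qquad\text{for all }w\in C^\infty(M_2).$$
The second-order terms give $d\iota\,g_1^{-1}d\iota^{T}=g_2^{-1}$, so $\iota$ is a local isometry. The first-order terms then give $\nabla c=0$.

Hence $c$ is constant. In the coordinates of the two ends, $\iota$ is the restriction of a rigid motion of $\mathbb R^n$, which we also call $\iota$.

### Step 4: conclusion

Write the ends as $\mathbb R^n\setminus B_j$, with $B_j$ closed balls. The set
$$Y=\mathbb R^n\setminus(B_1\cup\iota^{-1}B_2)$$
is connected because $n\geq2$. The sets $M_1\setminus Y$ and $M_2\setminus\iota Y$ are compact.

Let $v\in\Gamma$. Applying (7) to $e^{-\tau L}a(L)v$ and letting $\tau\to0$ gives
$$a(L_1)v_1=c\,(a(L_2)v_2)\circ\iota\qquad\text{on }X.$$
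By Lemma 4(i), this holds on all of $Y$.

Take $a(\lambda)=e^{it\lambda}$. The spectrum is absolutely continuous, and the resolvent is locally compact. So $e^{itL_j}v_j\to0$ in $L^2$ of every compact set as $t\to\infty$. Therefore
$$\|v_1\|=\lim_{t\to\infty}\|e^{itL_1}v_1\|_{L^2(Y)}=c\lim_{t\to\infty}\|e^{itL_2}v_2\|_{L^2(\iota Y)}=c\|v_2\| .$$

Taking $v=\hat f$ gives $c=1$. By polarization, $[v,v']=0$ for all $v,v'\in\Gamma$. This includes (5), and Theorem 1 follows from (T2) and Lemma 6. ∎

## 6. Proof of Theorem 2

**(a)** By (2), $a(L_1)f=a(L_2)f$ on $R$ for $f\in C_c^\infty(S)$. Lemma 4(i) extends this to $S$, which is (5).

For (b) and (c), let $K$ be the compression of $\Pi$ to $L^2(M_1)$. It commutes with $1_{\Omega_1}$, with every $a(L_1)$, and with every $b(d)$.

Write $\check f$ for the pair with components $f$ and $-f$. The pair with components $f$ and $0$ is $\frac12(\hat f+\check f)$. If $\hat f\in\Gamma$, then
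$$(Kf,f)=\tfrac12\|f\|^2+\tfrac14\|\Pi\check f\|^2.\tag{8}$$
For $h\in C_c^\infty(R)$ we have $\Pi\check h=0$, so
$$(Kh,h)=\tfrac14\|\Pi\hat h\|^2\le\tfrac12\|h\|^2.\tag{9}$$

Suppose that $\hat f\in\Gamma$ and $(Kf,f)\le\frac12\|f\|^2$ for all $f\in C_c^\infty(Y)$, where $Y$ is a nonempty common open set. Then $\check f\perp\Gamma$ by (8). So (5) holds with $Y$ in place of $S$. In each case we find such a $Y$.

**(b)** If $R$ meets $E$, argue as in (a). Otherwise, (2) and Lemma 4(i) give $a(L_1)h=a(L_2)h$ on $E$ for $h\in C_c^\infty(R)$. Hence $\hat f\in\Gamma$ for all $f\in C_c^\infty(E)$.

Let $\gamma$ be a shortest geodesic from $\partial E$ to a point of $R$. Choose $\ell$ slightly less than its length, with $\gamma(\ell)\in R$. For small $\varepsilon>0$, normal coordinates $(r,\theta)$ of $\partial E$ are valid near $\gamma([-\varepsilon,\ell])$. Near $\gamma(-\varepsilon)\in E$ we have $r=-d$.

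Let $Y$ be a small ball about $\gamma(-\varepsilon)$, and let $f\in C_c^\infty(Y)$. Solve the transport equation
$$\partial_tf_t+\partial_rf_t+\tfrac12(\Delta r)f_t=0,\qquad f_0=f.$$
Then $\|f_t\|=\|f\|$, and $f_{\ell+\varepsilon}$ is supported in $R$. A direct computation gives
$$\Big(i\partial_t-\frac{L_1-k^2}{2k}\Big)(e^{ikr}f_t)=-\frac{e^{ikr}L_1f_t}{2k}.$$
By Duhamel's formula, at $t=\ell+\varepsilon$,
$$e^{-it(L_1-k^2)/2k}\,e^{-ikd}f=e^{ikr}f_t+O_{L^2}(1/k).$$

Both unitary operators on the left commute with $K$. Letting $k\to\infty$ and using (9) gives $(Kf,f)\le\frac12\|f\|^2$. By (T2), there is an isometry fixing $Y$. It fixes the connected set $E\supset S$, so Lemma 6 applies.

**(c)** Let $\phi_1,\dots,\phi_N$ be a real basis of an eigenspace of $L_1$. Consider
$$P(q)=\det\Big(\int_{\Omega_1}q^m\phi_i\Big)_{m,i=1}^N .$$
The $\phi_i$ are linearly independent on $\Omega_1$. So there are disjoint balls $B_1,\dots,B_N\subset\Omega_1$ with $\det\big(\int_{B_k}\phi_i\big)\ne0$. By the Vandermonde determinant, $P\big(\sum_k k1_{B_k}\big)\ne0$. By approximation, $P(q)\neq0$ for some smooth $q$.

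Since $P$ is continuous and polynomial on lines, $\{P\ne0\}$ is open and dense in $C^\infty(M_1;\mathbb R)$. The residual set is the intersection of these sets over all eigenspaces.

Let $q$ lie in this set. Now $G$ is self-adjoint, so $\Pi$ commutes with $G$. Hence $K$ commutes with $A_1$. It therefore preserves $\widetilde H^s(\Omega_1)$ and is symmetric for the form of $A_1$. Since $K$ also commutes with $L_1^{s/2}$, it commutes with $q1_{\Omega_1}$.

The kernel of $L_1$ consists of the constants, so $K1=c$ for a constant $c$. Thus $K$ acts as $c$ on all spectral projections of the functions $q^m1_{\Omega_1}$. These span every eigenspace, so $K=cI$. By (9), $c\le\frac12$, and we may take $Y=S$. ∎

## 7. Proof of Theorem 3

We construct two surfaces with the same disjoint wave data and multiply them by a flat torus. Nonuniqueness for disjoint wave data is due to Ylinen [Y]. We include a construction to keep the paper self-contained, and claim no priority for this step.

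**The surfaces.** Label the cells $[i,i+1]$, $i=0,\dots,9$, of $\mathbb R/10\mathbb Z$ by one of the words
$$\omega_1=\mathsf{aab}\ \mathsf{ab}\ \mathsf{baa}\ \mathsf{ba},\qquad\omega_2=\mathsf{aab}\ \mathsf{ba}\ \mathsf{baa}\ \mathsf{ab}.$$
Put $x_i=i+0.4$ in a cell labelled $\mathsf a$, and $x_i=i+0.6$ in a cell labelled $\mathsf b$. Let $\beta(x)=e^{-1/(1-16x^2)}$ for $|x|<1/4$, and $\beta=0$ otherwise.

The word $\omega_j$ defines the function $w_j=1+\sum_i\beta(x-x_i)$ and the surface
$$\Sigma_j=(\mathbb R/10\mathbb Z\times S^1,\ dx^2+w_j(x)^2d\theta^2).$$
The two metrics agree on $R_0=\{0<x<3\}$ and on $S_0=\{5<x<8\}$.

Fix a Fourier mode $e^{im\theta}$ and $z\notin\mathbb R$. The equation $(L-z)u=0$ becomes
$$-(wu')'+(m^2/w-zw)u=0.$$
Let $\mathsf a,\mathsf b\in SL_2(\mathbb C)$ be the matrices that transfer $(u,wu')$ across the two types of cell. The transfer matrices $V_j$ from $0$ to $8$, and $T_j$ from $8$ to $10$, are
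$$V_1=\mathsf{aab}\,(\mathsf{ba})\,\mathsf{baa},\quad V_2=\mathsf{aab}\,(\mathsf{ab})\,\mathsf{baa},\quad T_1=\mathsf{ab},\quad T_2=\mathsf{ba}.$$

Let $C=\mathsf{ab}-\mathsf{ba}$. The Cayley–Hamilton theorem gives $\mathsf aC\mathsf a=\mathsf bC\mathsf b=C$, so $V_2-V_1=C$. It also gives $T_j^{-1}=\operatorname{tr}(\mathsf{ab})I-T_j$, so $T_2^{-1}-T_1^{-1}=C$. Hence
$$T_1^{-1}-V_1=T_2^{-1}-V_2 .$$
This matrix is invertible, since a null vector would give a periodic solution with $z\notin\mathbb R$.

Consider the Green function with pole $y\in(5,8)$. Let $\xi$ be its Cauchy data at $x=0$, and let $P$ be the transfer matrix from $y$ to $8$. The jump condition at $y$ reads
$$(T_j^{-1}-V_j)\xi=P\,(0,-1)^T.$$
So $\xi$ is independent of $j$, and the two Green functions agree on $(0,3)$. Summing over the modes and taking residues, the eigenprojections of the surfaces satisfy
$$1_{R_0}\pi_\lambda^{\Sigma_1}1_{S_0}=1_{R_0}\pi_\lambda^{\Sigma_2}1_{S_0}\qquad\text{for all }\lambda.\tag{10}$$

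**The configurations.** Take balls $\Omega',W'$ with disjoint closures in a flat torus $\mathbb T^{n-2}$. Set
$$M_j=\Sigma_j\times\mathbb T^{n-2},\quad\Omega_j=\Sigma_j\times\Omega',\quad W_1=S_0\times W',\quad W_2=R_0\times W',$$
and $Q_j=0$. Separation of variables gives
$$(\Lambda_j(f\otimes f'),h\otimes h')=\sum_\lambda(\pi_\lambda^{\Sigma_j}f,h)\,(\Lambda'_\lambda f',h'),$$
where $\Lambda'_\lambda$ is the exterior map of $(\lambda-\Delta_{\mathbb T^{n-2}})^s$ on $\Omega'$. By (10) and the density of sums of tensor products, the configurations have the same data.

**The metrics are not isometric.** The support of the curvature tensor of $M_j$ consists of the ten slabs $|x-x_i|\le1/4$. An isometry preserves the distances between these slabs. It therefore preserves the cyclic sequence of gaps $x_{i+1}-x_i$, up to rotation and reversal.

Write $-,0,+$ for the gaps $0.8,\,1,\,1.2$. Each cyclic sequence contains $00$ exactly once. Starting there, the sequences are
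$$(0,0,+,-,+,0,-,0,+,-)\qquad\text{and}\qquad(0,0,+,-,0,+,0,-,+,-).$$
They are not related by a rotation or a reversal. ∎
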